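\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\op{\operatorname{op}}
\newcommand\Set{\operatorname{\bf Set}}
\newcommand\Ab{\operatorname{\bf Ab}}
\newcommand\Gra{\operatorname{\bf Gra}}
\newcommand\MGra{\operatorname{\bf MGra}}
\newcommand\colim{\operatorname{colim}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\cg{\mathcal{G}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cq{\mathcal{Q}}
\newcommand\cs{\mathcal{S}}
\newcommand\cu{\mathcal{U}}


\begin{document}
\title[Local presentability of exact and regular categories]
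{Local presentability of exact and regular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Barr-exact category is locally presentable if and only if it has an abstractly small strong generator. In particular, nearly locally presentable exact categories are locally presentable, which was known for abelian categories or under Vop\v enka's principle. For regular categories we give a structure theorem. For regular categories with a cogenerator, the same conclusion is equivalent to the existence of a proper class of almost strongly compact cardinals.
\end{abstract}

\maketitle

\section{Introduction}

To recognize a cocomplete category as locally presentable in the sense of Gabriel and Ulmer \cite{GU}, one has to test a strong generator against all $\lambda$-directed colimits. Positselski and Rosick\'y \cite{PR} studied what happens when it is tested against coproducts only. They call an object $A$ nearly $\lambda$-presentable if $\ck(A,-)$ preserves the $\lambda$-directed colimits which build a coproduct from its subcoproducts with fewer than $\lambda$ summands. A cocomplete category with a strong generator of such objects, in which strong quotients of each object form a set, is nearly locally $\lambda$-presentable. Their main results are that nearly locally presentable abelian categories are locally presentable (\cite{PR} 3.5), and that the same statement for categories with regular factorizations is equivalent to Vop\v enka's principle (\cite{PR} 3.6). The proof of the first result is additive. For a non-additive Barr-exact category, their results give local presentability only under Vop\v enka's principle.

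Our main result (Theorem~\ref{main}) is that neither additivity nor large cardinals are needed: \emph{every nearly locally presentable Barr-exact category is locally presentable}. We also weaken the smallness assumption. It is enough to test the generator against coproducts of its own objects, and no other colimits have to be assumed. We call such generators abstractly small. They are the infinitary form of the abstractly finite generators in Lawvere's characterization of varieties (\cite{L}, see also \cite{AR2}). Thus the theorem identifies what remains of the infinitary Lawvere theorem when projectivity of the generator is deleted, namely the locally presentable exact categories. The proof gives an explicit bound on the presentability rank, and this bound is attained.

The same method applies to regular categories. The cocomplete ones with an abstractly small strong generator are precisely the full subcategories of locally presentable regular categories closed under products and subobjects (Theorem~\ref{structure}). Such a category is locally presentable if and only if its kernel pairs are closed under $\mu$-directed unions for some $\mu$ (Theorem~\ref{criterion}). If it has a cogenerator, Vop\v enka's principle can be replaced by a proper class of almost strongly compact cardinals, and this assumption is optimal (Theorem~\ref{cogen}). Finally, if either pullback stability of regular epimorphisms or effectiveness of equivalence relations is deleted from the definition of exactness, the statement in italics above becomes equivalent to Vop\v enka's principle (Theorem~\ref{vp}).

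The last two theorems build on known techniques. The use of ultrafilters is modelled on the work of Eda and Abe \cite{EA} and of Bagaria and Magidor \cite{BM} on radicals of abelian groups. Related results for topological and uniform spaces are due to Hu\v sek and Rosick\'y \cite{HR}, who study dual local presentability by means of factorizations of maps on subspaces of products, and to Hu\v sek \cite{H}. Our additive counterexample uses the functor of Prze\'zdziecki \cite{P} in the way Cox \cite{C} used it for torsion classes.

All categories are locally small. No large cardinal assumption is made unless it is stated.

\section{Abstractly small generators}

Let $\ca$ be a small full subcategory of a category $\ck$. By an \textit{element} of an object $X$ we mean a morphism $A\to X$ with $A\in\ca$. The cardinality of the set of all elements of $X$ is denoted by $\|X\|$. As in \cite{PR}, $\ca$ is a strong generator if the functors $\ck(A,-)$, $A\in\ca$, are jointly faithful and jointly conservative.

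\begin{defi}\label{small}
Let $\lambda$ be a regular cardinal. We say that $\ca$ is \textit{abstractly $\lambda$-small} if all coproducts of objects of $\ca$ exist in $\ck$ and each element of such a coproduct $\coprod_{t\in T}A_t$ factorizes through $\coprod_{t\in J}A_t$ for some $J\subseteq T$ with $|J|<\lambda$. It is \textit{abstractly small} if this holds for some $\lambda$.

An infinite cardinal $\kappa$ is a \textit{bound} for $\ca$ if $\ca$ is abstractly $\kappa^+$-small, $\ca$ has at most $\kappa$ objects, and $\|B\|\leq\kappa$ for every coproduct $B$ of at most $\kappa$ objects of $\ca$.
\end{defi}

\begin{rem}\label{bound}
(1) In a category with coproducts, any set of nearly $\lambda$-presentable objects is abstractly $\lambda$-small. Hence nearly locally presentable categories, and in particular locally presentable ones, have abstractly small strong generators.

(2) An abstractly $\lambda$-small $\ca$ has a bound. Choose $\sigma\geq\lambda$ such that $\ca$ has at most $\sigma$ objects and $\|B\|\leq\sigma$ for all coproducts $B$ of fewer than $\lambda$ objects of $\ca$. Put $\kappa=2^\sigma$. Then a coproduct of at most $\kappa$ objects of $\ca$ has at most $\kappa^\sigma\cdot\sigma=\kappa$ elements.
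\end{rem}

Let $C_X$ be the coproduct of the domains of all elements of $X$ and let $e_X:C_X\to X$ be the induced morphism. One calls $\ca$ a regular generator if every $e_X$ is a regular epimorphism. Suppose that the coproducts $C_X$ exist and $\ck$ has regular factorizations, that is, (regular epi, mono)-factorizations. Then a strong generator is regular, because the monomorphic part of $e_X$ is bijective on elements. The next lemma is a standard density argument (cf.\ \cite{GU} and \cite{AR2}).

\begin{lemma}\label{dense}
Let $\ca$ be an abstractly $\lambda$-small regular generator of $\ck$. Then any small full subcategory $\cb$ containing $\ca$ and the coproducts of fewer than $\lambda$ objects of $\ca$ is dense.
\end{lemma}

\begin{proof}
Let $f_b:B\to Z$ be a cocone on the canonical diagram of all $b:B\to X$, $B\in\cb$. Let $g:C_X\to Z$ have the components $f_x$. If $u$ is the injection into $C_X$ of a subcoproduct with fewer than $\lambda$ summands, then $gu=f_{e_Xu}$, as one checks on the summands. By abstract smallness, the same equality holds for every element $u$ of $C_X$.

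Write $e_X$ as a coequalizer of $p,p':P\to C_X$. Each element $z$ of $P$ satisfies $gpz=f_{e_Xpz}=f_{e_Xp'z}=gp'z$. Hence $gp=gp'$ and $g=fe_X$ for some $f$. This $f$ is the unique morphism with $fx=f_x$ for all elements $x$ of $X$. For $b:B\to X$ and an element $y$ of $B$ we get $fby=f_{by}=f_by$. Thus $fb=f_b$.
\end{proof}

A category is regular if it has finite limits and regular factorizations, and regular epimorphisms are stable under pullback. (Limits exist in every nearly locally presentable category by \cite{PR} 4.3.) A \textit{congruence} on $X$ is a subobject of $X\times X$ which is a kernel pair. A regular category is exact if equivalence relations are effective, i.e., are congruences (see \cite{B}). By a union we mean a join in the poset of subobjects.

\begin{rem}\label{elements}
Let $\ck$ be regular with an abstractly small strong generator $\ca$.

(1) A morphism $f:Y\to X$ factorizes through a subobject $V$ of $X$ as soon as $fy$ does for every element $y$ of $Y$. Indeed, $f^{-1}V\to Y$ is then bijective on elements. In particular, subobjects are determined by their elements, and $\ck$ is well-powered. Since strong epimorphisms are regular and are determined by their kernel pairs, strong quotients of each object form a set.

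(2) Given elements $x_t:A_t\to X$, the image of $\coprod A_t\to X$ is the least subobject containing them. If it equals $X$, we say that the family $(x_t)$ \textit{covers} $X$. Covering families are jointly epimorphic.

(3) Any family of subobjects $X_i$ of $X$ has a union, generated by the elements of all the $X_i$. It also has an intersection, whose elements are those common to all the $X_i$, because the subobject generated by these elements lies in each $X_i$.

(4) A subobject $R$ of $X\times X$ is an equivalence relation if and only if $\ck(A,R)$ is an equivalence relation on $\ck(A,X)$ for every $A\in\ca$. This follows from (1), since reflexivity, symmetry and transitivity say that certain morphisms factorize through $R$.
\end{rem}

The following lemma is our substitute for projectivity of the generator.

\begin{lemma}\label{lift}
Let $\ck$ be regular and let $\ca$ be a strong generator with a bound $\kappa$. Given a regular epimorphism $e:Y\to X$ and an element $x:A\to X$, there are elements $a_s:A_s\to A$ and $y_s:A_s\to Y$, $s\in S$, such that $|S|\leq\kappa$, the family $(a_s)$ covers $A$, and $ey_s=xa_s$.
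\end{lemma}

\begin{proof}
Let $(a_s)$ consist of all elements $a$ of $A$ such that $xa$ factorizes through $e$. There are at most $\|A\|\leq\kappa$ of them. The pullback $\pi:P\to A$ of $e$ along $x$ is a regular epimorphism, and $\pi z$ belongs to our family for each element $z$ of $P$. By \ref{elements}(1), $\pi$ factorizes through every subobject of $A$ containing all $a_s$. Such a subobject must be $A$.
\end{proof}

\begin{propo}\label{union}
Let $\ck$ be regular and let $\ca$ be a strong generator with a bound $\kappa$. Then every element of the union of a $\kappa^+$-directed family of subobjects $X_i$ factorizes through some $X_i$.
\end{propo}

\begin{proof}
Let $U$ be the union and let $x_t:A_t\to U$, $t\in T$, be all the elements which factorize through some $X_i$. They cover $U$, so they induce a regular epimorphism $e:\coprod_TA_t\to U$. Apply \ref{lift} to $e$ and an element $x:A\to U$. Each $y_s$ factorizes through a subcoproduct with at most $\kappa$ summands, so all of them factorize through one $\coprod_JA_t$ with $|J|\leq\kappa$. Choose $X_i$ containing all $x_t$, $t\in J$. Then $X_i$ contains all $ey_s=xa_s$. Hence $x^{-1}X_i$ contains all $a_s$ and equals $A$.
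\end{proof}

\begin{rem}\label{converse}
If, moreover, $\ck$ is cocomplete and its coproduct injections are monomorphisms, we can apply \ref{union} to the subcoproducts of an arbitrary coproduct. Then $\ck$ is nearly locally $\kappa^+$-presentable. This is a partial converse to \ref{bound}(1).
\end{rem}

\section{Exact categories}

We first isolate the obstruction to local presentability in the regular case.

\begin{theo}\label{criterion}
Let $\ck$ be a cocomplete regular category, $\ca$ a strong generator with a bound $\kappa$, and $\mu>\kappa$ a regular cardinal. The following are equivalent:
\begin{enumerate}
\item $\mu$-directed unions of congruences are congruences;
\item every object of $\ca$ is $\mu$-presentable;
\item $\ck$ is locally $\mu$-presentable.
\end{enumerate}
\end{theo}

\begin{proof}
The implication (2)$\Rightarrow$(3) is \cite{AR} 1.20. Assume (3) and let $(E_i)$ be a $\mu$-directed family of congruences on $X$. Since $\mu$-directed colimits commute with finite limits (\cite{AR} 1.59), $\colim E_i$ is the kernel pair of $X\to\colim X/E_i$. Being a subobject of $X\times X$, it is the union of the $E_i$. This proves (1).

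Assume (1) and let $d_{ij}:X_i\to X_j$, $i\leq j$ in $I$, be a $\mu$-directed diagram. Since $\ca$ has fewer than $\mu$ objects, we may replace $I$ by a cofinal subset $\{i\mid i\geq i_0\}$ so that
\begin{equation}\tag{$*$}
\text{if $A\in\ca$ has a morphism to some $X_i$, it has one to every $X_i$.}
\end{equation}

\emph{Step 1: a presentation of the colimit.}
Let $T$ be the set of pairs $t=(k,x)$, where $k\in I$ and $x:A_t\to X_k$ is an element. Let $T_i$ consist of the pairs with $k\leq i$. Put
$$
C=\coprod_{t\in T}A_t,\qquad C_i=\coprod_{t\in T_i}A_t,
$$
with injections $u_i:C_i\to C$ and $u_{ij}:C_i\to C_j$. Then $C=\colim C_i$. Any family of at most $\kappa$ elements of $C$ factorizes through a single $u_i$, because $\ca$ is abstractly $\kappa^+$-small. By $(*)$, each summand of $C$ is a copy of a summand of $C_i$, so there is $r_i:C\to C_i$ with $r_iu_i=\mathrm{id}$.

Let $e_i:C_i\to X_i$ have the component $d_{ki}x$ at $(k,x)$. It is a regular epimorphism by \ref{elements}(2), and $e_ju_{ij}=d_{ij}e_i$. Let $q_i:C\to Q_i$ be the pushout of $e_i$ along $u_i$ and let $E_i$ be its kernel pair. Since $q_i$ is a regular epimorphism, for any $h:C\to Z$ we have
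\begin{equation}\tag{$**$}
\text{the kernel pair of $h$ contains $E_i$}\iff\text{$hu_i$ factorizes through $e_i$.}
\end{equation}
For $i\leq j$, the morphism $q_ju_i=q_ju_ju_{ij}$ factorizes through $e_ju_{ij}=d_{ij}e_i$, so $E_i\leq E_j$. By (1), the union $E$ of the $E_i$ is a congruence. Hence it is the kernel pair of its coequalizer $q:C\to X$.

By $(**)$, a morphism $h:C\to Z$ factorizes through $q$ if and only if $hu_i=h_ie_i$ for some morphisms $h_i:X_i\to Z$, $i\in I$. As the $e_i$ are epimorphisms and $C=\colim C_i$, such morphisms $h$ correspond bijectively to cocones $(h_i)$. Therefore $X=\colim X_i$, with the colimit cocone $d_i$ determined by $d_ie_i=qu_i$.

\emph{Step 2: if $y,y':A\to C_i$ are elements with $d_ie_iy=d_ie_iy'$, then $d_{ij}e_iy=d_{ij}e_iy'$ for some $j\geq i$.}
The pair $(u_iy,u_iy')$ is an element of $E$. By \ref{union}, it is an element of some $E_j$, $j\geq i$. Since $e_jr_ju_j=e_j$, the kernel pair of $e_jr_j$ contains $E_j$ by $(**)$. Thus $e_jr_ju_iy=e_jr_ju_iy'$, and $e_jr_ju_i=e_ju_{ij}=d_{ij}e_i$.

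\emph{Step 3: if $\|N\|\leq\kappa$ and $g,g':N\to X_i$ satisfy $d_ig=d_ig'$, then $d_{ij}g=d_{ij}g'$ for some $j\geq i$.}
The elements of $N$ are jointly epimorphic and $I$ is $\mu$-directed, so we may assume that $N\in\ca$. As $\ck$ is regular, $e_i\times e_i$ is a regular epimorphism. By \ref{lift}, there are a covering family $(a_s)$ of at most $\kappa$ elements of $N$ and elements $y_s,y'_s$ of $C_i$ with $e_iy_s=ga_s$ and $e_iy'_s=g'a_s$. Step 2 and $\mu$-directedness give one $j$ such that $d_{ij}ga_s=d_{ij}g'a_s$ for all $s$. Hence $d_{ij}g=d_{ij}g'$.

\emph{Step 4: every element $x:A\to X$ factorizes through some $d_j$.}
Apply \ref{lift} to $q$ and $x$. The resulting elements $y_s$ of $C$ have the form $u_iz_s$ for a single $i$. Put $B=\coprod_SA_s$. The $a_s$ induce a regular epimorphism $p:B\to A$, and the $e_iz_s$ induce $g:B\to X_i$ with $d_ig=xp$. Let $n,n':N\to B$ be the kernel pair of $p$. Then $\|N\|\leq\|B\|^2\leq\kappa$ and $d_ign=d_ign'$. By Step 3, $d_{ij}gn=d_{ij}gn'$ for some $j$. So $d_{ij}g=x'p$ for some $x':A\to X_j$. Now $d_jx'p=xp$, whence $d_jx'=x$.

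Steps 3 and 4 say that $\colim\ck(A,X_i)\to\ck(A,X)$ is bijective for each $A\in\ca$. This is (2).
\end{proof}

Results like the following one are known (cf.\ \cite{MR} 4.10). We include the short proof.

\begin{lemma}\label{cocomplete}
An exact category with an abstractly small strong generator is cocomplete.
\end{lemma}

\begin{proof}
Consider a set of parallel pairs with a common codomain $X$. By \ref{elements}(3) and (4), there is a least equivalence relation $R$ on $X$ through which all of them factorize. It is the kernel pair of a regular epimorphism $q$. A morphism merges all the pairs if and only if its kernel pair contains $R$. So $q$ is their joint coequalizer. In particular, coequalizers exist.

Given objects $X_k$, the coproduct $C=\coprod_kC_{X_k}$ exists, being a coproduct of objects of $\ca$. Compose the kernel pair of each $e_{X_k}$ with the injection $C_{X_k}\to C$. The joint coequalizer of these pairs is a coproduct of the $X_k$.
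\end{proof}

\begin{theo}\label{main}
For an exact category $\ck$, the following are equivalent:
\begin{enumerate}
\item $\ck$ is locally presentable;
\item $\ck$ is nearly locally presentable;
\item $\ck$ has an abstractly small strong generator.
\end{enumerate}
If $\kappa$ is a bound for a strong generator $\ca$, then the objects of $\ca$ are $\kappa^+$-presentable and $\ck$ is locally $\kappa^+$-presentable.
\end{theo}

\begin{proof}
Locally presentable categories are co-wellpowered (\cite{AR} 1.58), so (1) implies (2), and (2) implies (3) by \ref{bound}(1). Assume (3). The generator has a bound $\kappa$ by \ref{bound}(2), and $\ck$ is cocomplete by \ref{cocomplete}. Let $E$ be the union of a $\kappa^+$-directed family of congruences $E_i$ on $X$. By \ref{union},
$$
\ck(A,E)=\bigcup_i\ck(A,E_i)
$$
for each $A\in\ca$. This is a directed union of equivalence relations on the set $\ck(A,X)$. So $E$ is an equivalence relation by \ref{elements}(4), and a congruence by exactness. Now apply \ref{criterion} with $\mu=\kappa^+$.
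\end{proof}

Already for abelian categories, this reduces the assumption of \cite{PR} 3.5 to a condition on copowers of one object.

\begin{coro}\label{abelian}
An abelian category is locally presentable if and only if there are a generator $G$ having all copowers and a cardinal $\lambda$ such that each morphism $G\to G^{(T)}$ factorizes through some $G^{(J)}$ with $J\subseteq T$ and $|J|<\lambda$.
\end{coro}

\begin{proof}
Abelian categories are exact and their generators are strong, so the condition is sufficient by \ref{main}. For necessity, take the coproduct of a generating set. Like every object of a locally presentable category, it is presentable.
\end{proof}

\begin{exam}\label{rank}
The cardinal $\kappa^+$ in \ref{main} cannot be lowered for any infinite regular $\kappa$. Let $H$ be a vector space of dimension $\kappa$ over $\mathbb F_2$. Put $G=\bigoplus_{m<\omega}H$ and $U_n=\bigoplus_{m\geq n}H$. Let $\ck$ be the topos of $G$-sets in which each point is fixed by some $U_n$. The orbits $G/U_n$ are nearly finitely presentable and form a strong generator with the bound $\kappa$.

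A non-empty object has the form $X=G/S\amalg X'$, where $U_n\subseteq S$ for some $n$. It is the $\kappa$-directed colimit of the objects $G/S'\amalg X'$, where $U_{n+1}\subseteq S'\subseteq S$ and $\dim S'/U_{n+1}<\kappa$. No morphism of the colimit cocone has a section, because $S'\neq S$. Thus no non-empty object is $\kappa$-presentable, and $\ck$ is not locally $\kappa$-presentable. In particular, the presentability rank of a nearly locally $\lambda$-presentable exact category cannot be bounded in terms of $\lambda$ alone.
\end{exam}

\section{Regular categories}

Without effectiveness of equivalence relations, there is still a structure theorem which needs no large cardinals. By \ref{bound}(1), it applies to all nearly locally presentable regular categories. By \ref{converse}, it characterizes them when coproduct injections are monomorphisms. For projective generators, compare the description of quasivarieties in \cite{PV}.

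\begin{theo}\label{structure}
A category is cocomplete, regular and has an abstractly small strong generator if and only if it is equivalent to a full subcategory of a locally presentable regular category closed under products and subobjects.
\end{theo}

\begin{proof}
Let $\cl$ be regular and locally $\mu$-presentable, and let $\ck\subseteq\cl$ be closed under products and subobjects. Then $\ck$ is reflective (\cite{AHS} 16.8), hence cocomplete. It is closed under finite limits and images, hence regular. The reflections $rP$ of the $\mu$-presentable objects $P$ form a strong generator $\ca$, because $\ck(rP,-)\cong\cl(P,-)$ on $\ck$.

Let $\lambda\geq\mu$ be regular and greater than the number of objects of $\ca$. Consider a coproduct $C=\coprod_TA_t$ in $\ck$ of objects of $\ca$. Choose $T_0\subseteq T$ containing one index for each object which occurs in it. The subcoproducts $C_J$ with $T_0\subseteq J\subseteq T$ and $|J|<\lambda$ form a $\lambda$-directed family of split subobjects of $C$. Their colimit in $\cl$ is a subobject of $C$ (\cite{AR} 1.62). It lies in $\ck$ and contains all summands, so it equals $C$. Hence each morphism $rP\to C$ factorizes through some $C_J$, and $\ca$ is abstractly $\lambda$-small.

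Conversely, let $\ck$ be cocomplete and regular, and let $\ca$ be a strong generator with a bound $\kappa$. Put $\theta=2^\kappa$ and $\nu=\theta^+$. Let $\cb$ be the full subcategory of all $X$ with $\|X\|\leq\theta$. It is closed under finite limits and subobjects. Since $\theta^\kappa=\theta$, it contains the coproducts of at most $\theta$ objects of $\ca$. It is also closed under regular quotients $Y\to X$. Indeed, an element of $X$ is determined by its domain and a family $(a_s,y_s)$ as in \ref{lift}, and there are at most $\theta^\kappa$ such data. Thus $\cb$ consists precisely of the regular quotients of coproducts of at most $\theta$ objects of $\ca$. It is therefore an essentially small regular category, closed in $\ck$ under $\nu$-small colimits. By \ref{dense}, it is dense.

Let $\cl$ be the category of functors $\cb^{\op}\to\Set$ preserving $\nu$-small limits. It is locally $\nu$-presentable, with the representables as its $\nu$-presentable objects, and its limits and $\nu$-directed colimits are pointwise (see \cite{AR} 1.46). The functor $X\mapsto\ck(-,X)$ embeds $\ck$ as a full reflective subcategory of $\cl$ (see \cite{AR} 1.27). In particular, $\ck$ is closed under products.

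We show that $\cl$ is regular. It is contained in the topos $\ce$ of sheaves on $\cb$ for the topology generated by single regular epimorphisms, and it is closed there under limits and $\nu$-directed colimits. A morphism $f$ of $\cl$ is a $\nu$-directed colimit of morphisms of $\cb$. Image factorizations are preserved both by the Yoneda embedding $\cb\to\ce$ (see \cite{B}) and by directed colimits in $\ce$. So the image of $f$ in $\ce$ is a $\nu$-directed colimit of representables and lies in $\cl$. Being closed under finite limits and images in a topos, $\cl$ is regular.

It remains to show that a subfunctor $F\in\cl$ of $\ck(-,X)$ comes from $\ck$. Let $\cs$ be the set of subobjects $m:B\to X$ with $B\in\cb$ and $m\in F(B)$. Take at most $\theta$ morphisms $b_s\in F(B_s)$. The induced morphism $b:\coprod B_s\to X$ belongs to $F$, since $F$ sends this coproduct to a product. The monomorphic part of $b$ also belongs to $F$, since $F$ sends coequalizers to equalizers. Hence $\cs$ is $\nu$-directed, and $F(B)$ consists of the morphisms $B\to X$ which factorize through a member of $\cs$. Let $U$ be the union of $\cs$. As $\|B\|<\nu$, it follows from \ref{union} and \ref{elements}(1) that these are precisely the morphisms which factorize through $U$. Thus $F\cong\ck(-,U)$.
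\end{proof}

\begin{rem}\label{algebras}
Two examples below have the following form. Let $\ck$ be a full subcategory of a one-sorted finitary variety which is closed under products, subalgebras and coproducts, and contains the free algebra $P$ on one generator. Then $\ck$ is regular and nearly locally finitely presentable, with the strong generator $P$. If $\ck$ is locally presentable, then $P$ is $\mu$-presentable in $\ck$ for all sufficiently large regular $\mu$. Since $P$ represents the underlying set functor, $\ck$ is then closed in the variety under $\mu$-directed colimits.
\end{rem}

Let $\delta$ be an uncountable cardinal. A cardinal $\mu\geq\delta$ is \textit{$\delta$-strongly compact} if every proper $\mu$-complete filter on any set extends to a $\delta$-complete ultrafilter (see \cite{BM}). All larger cardinals then have this property too. The existence of such a $\mu$ for every $\delta$ is equivalent to the existence of a proper class of almost strongly compact cardinals (see \cite{BU}). It follows from the existence of a proper class of strongly compact cardinals, which is much weaker than Vop\v enka's principle. By a cogenerator we mean a cogenerating set, not necessarily a strong one.

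\begin{theo}\label{cogen}
The following are equivalent:
\begin{enumerate}
\item for every uncountable $\delta$ there is a $\delta$-strongly compact cardinal;
\item every cocomplete regular category with an abstractly small strong generator and a cogenerator is locally presentable;
\item every nearly locally finitely presentable regular category with a cogenerator is locally presentable.
\end{enumerate}
\end{theo}

\begin{proof}
(1)$\Rightarrow$(2). Let $\ca$ be a strong generator with a bound $\kappa$, let $\cb\supseteq\ca$ be a small dense subcategory given by \ref{dense}, and let $\cq$ be a cogenerator. Choose an uncountable $\delta$ greater than $|\cq|$ and than all $|\ck(B,Q)|$ with $B\in\cb$, $Q\in\cq$. Let $\mu>\kappa$ be regular and $\delta$-strongly compact. We verify \ref{criterion}(1).

Let $E$ be the union of a $\mu$-directed family $(E_i)_{i\in I}$ of congruences on $X$, and let $q$ be its coequalizer. It suffices to show that $qx\neq qy$ for every element $(x,y)$ of $X\times X$ which is not in $E$. For each $i$, the elements $x$ and $y$ remain distinct in $X/E_i$. So there is $f_i:X\to Q_i$, $Q_i\in\cq$, whose kernel pair contains $E_i$ and for which $f_ix\neq f_iy$.

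The sets $\{i\mid i\geq j\}$ generate a proper $\mu$-complete filter on $I$. Extend it to a $\delta$-complete ultrafilter $\cu$. Then $Q_i$ equals a fixed $Q$ for $\cu$-almost all $i$. For each $b:B\to X$ with $B\in\cb$, the morphism $f_ib$ equals a fixed $f_b:B\to Q$ for $\cu$-almost all $i$. The $f_b$ form a cocone, so density gives $f:X\to Q$ with $fb=f_b$. We have $fx\neq fy$. If $(z,z')$ is an element of $E_j$, then $f_iz=f_iz'$ for all $i\geq j$, whence $fz=fz'$. Thus the kernel pair of $f$ contains $E$, so $f$ factorizes through $q$ and $qx\neq qy$.

(2)$\Rightarrow$(3) follows from \ref{bound}(1).

(3)$\Rightarrow$(1). We use the description of complete ultrafilters as equivariant maps, which goes back to Isbell \cite{I} (cf.\ \cite{AR} A.5). Let $D$ be a set of cardinality $\delta$ containing $0$ and $1$, and let $M$ be the monoid of all maps $D\to D$. Let $Q$ be the $M$-set obtained by adding two fixed points to $D$. Let $\ck$ consist of the $M$-sets whose points are separated by equivariant maps to $Q$. It is closed under products and subobjects, and the two fixed points make it closed under coproducts. It contains the free $M$-set $M=D^D$, and $Q$ is a cogenerator. By (3) and \ref{algebras}, $\ck$ is closed under $\mu$-directed colimits for some regular $\mu\geq\delta$.

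Let $\cf$ be a proper $\mu$-complete filter on a set $I$. The reduced power $D^I/\cf=\colim_{S\in\cf}D^S$ lies in $\ck$ and has at least two points. So it has a non-constant equivariant map to $Q$. A constant map in $M$ sends all points of $D^I/\cf$ to the same point. Hence an equivariant map which takes one of the two added points as a value is constant. We thus obtain an equivariant map $h:D^I\to D$ which factorizes through $D^I/\cf$.

Put $\cu=\{S\subseteq I\mid h(\chi_S)=1\}$, where $\chi_S$ is the characteristic function. For $f:I\to D$ and $W\subseteq D$ we have $\chi_{f^{-1}W}=\chi_W\circ f$, and therefore
$$
f^{-1}W\in\cu\iff h(f)\in W.
$$
So every partition of $I$ into at most $\delta$ parts has a distinguished part, and a union of parts lies in $\cu$ if and only if it includes that part. This means that $\cu$ is a $\delta^+$-complete ultrafilter. For $S\in\cf$ we have $h(\chi_S)=h(\chi_I)=1$, so $\cu$ extends $\cf$. Thus $\mu$ is $\delta$-strongly compact.
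\end{proof}

We use Vop\v enka's principle in the form that there is no large rigid class of graphs, i.e., no proper class with only identity morphisms between its members. Our last result refines \cite{PR} 3.6. Its item (3) shows that effectiveness in \ref{main} and the cogenerator in \ref{cogen} cannot be omitted, even for additive categories. Its item (4) shows the same for pullback stability in both theorems.

\begin{theo}\label{vp}
The following are equivalent:
\begin{enumerate}
\item Vop\v enka's principle;
\item every cocomplete category with an abstractly small regular generator is locally presentable;
\item every nearly locally finitely presentable category which is additive and regular is locally presentable;
\item every nearly locally finitely presentable category with regular factorizations, effective equivalence relations and a cogenerator is locally presentable.
\end{enumerate}
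\end{theo}

\begin{proof}
Under Vop\v enka's principle, a cocomplete category with a small dense subcategory is locally presentable (\cite{AR} 6.14). So (1) implies (2) by \ref{dense}. Strong generators are regular in the presence of regular factorizations, so (2) implies (3) and (4). Assume now that (1) fails.

\emph{Failure of} (3). By \cite{P}, there is a functor $\Phi:\Gra\to\Ab$ from graphs to abelian groups which induces isomorphisms $\mathbb Z[\Gra(X,Y)]\cong\Ab(\Phi X,\Phi Y)$. As in \cite{C}, it turns a large rigid class of graphs into a proper class $\cg$ of groups with endomorphism ring $\mathbb Z$ and without non-zero homomorphisms between distinct members. Let $\ck$ consist of the groups $X$ with $\Ab(G,X)=0$ for all $G\in\cg$. It is closed under products and subgroups, hence under direct sums. It contains $\mathbb Z$, because a group mapping onto $\mathbb Z$ has a non-zero homomorphism to every non-zero group. So \ref{algebras} applies.

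Suppose that $\ck$ is closed under $\mu$-directed colimits, where $\mu$ is regular and uncountable. Choose $G\in\cg$ with $|G|\geq\mu$. It is torsion-free, because it is indecomposable and uncountable, while a group with non-zero torsion has a non-zero cyclic or quasicyclic direct summand. Thus non-zero endomorphisms of $G$ are injective. Consequently, all subgroups of $G$ of cardinality less than $\mu$ lie in $\ck$. Their $\mu$-directed union $G$ does not, a contradiction. Hence $\ck$ is not locally presentable.

\emph{Failure of} (4). As in the proof of \cite{PR} 3.6, take a large rigid class $\cg$ of connected graphs (see \cite{AR} 6.13) and view it in the presheaf topos $\MGra$ of multigraphs. Call a multigraph \textit{reduced} if it receives no morphism from a member of $\cg$. A multigraph with a morphism to a reduced one is reduced. By connectedness, coproducts of reduced multigraphs are reduced. By rigidity, each member of $\cg$ has an edge. So the single edge $P_1$ maps to all of them and is therefore reduced. The single vertex $P_0$ is reduced as well.

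Let $\ck$ be the full subcategory of $\MGra\times\{0<1\}$ consisting of the pairs $(X,p)$ such that $p=1$ or $X$ is reduced. It is closed under coproducts. It is reflective, the reflection of $(X,0)\notin\ck$ being $(X,1)$. The objects $(P_0,0)$, $(P_1,0)$ and $(\emptyset,1)$ detect vertices, edges and the value of $p$, so they form a strong generator. They are finitely presentable in $\MGra\times\{0<1\}$, hence nearly finitely presentable in $\ck$.

A morphism $(X,p)\to(Y,q)$ factorizes through $(Z,p')$, where $Z$ is its image in $\MGra$ and $p'\geq p$ is least with $(Z,p')\in\ck$. The first factor is the coequalizer of the kernel pair and the second is a monomorphism. Thus $\ck$ has regular factorizations and strong quotients of each object form a set. In particular, $\ck$ is nearly locally finitely presentable. By reflexivity, an equivalence relation on $(X,p)$ has the form $(R,p)$, where $R$ is an equivalence relation on $X$. It is the kernel pair of $(X,p)\to(X/R,1)$. If $Q$ is a cogenerator of $\MGra$, then $(Q,1)$ is a cogenerator of $\ck$.

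Given a regular $\mu$, choose $G\in\cg$ with at least $\mu$ vertices. By rigidity, its subgraphs $H$ with fewer than $\mu$ vertices are reduced. The $\mu$-directed colimit of the objects $(H,0)$ in $\ck$ is $(G,1)$, and the morphism $(\emptyset,1)\to(G,1)$ factorizes through none of them. So $(\emptyset,1)$ is not $\mu$-presentable for any $\mu$, and $\ck$ is not locally presentable.
\end{proof}

\begin{thebibliography}{99}

\itemsep=2pt

\bibitem{AHS} J. Ad\'amek, H. Herrlich and G. E. Strecker, {\em Abstract and Concrete Categories}, Wiley 1990.

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, {\em Locally Presentable and Accessible Categories}, Cambridge Univ. Press 1994.

\bibitem{AR2} J. Ad\'amek and J. Rosick\'y, {\em Which categories are varieties?}, CALCO 2021, LIPIcs 211 (2021), 6:1--6:14.

\bibitem{BM} J. Bagaria and M. Magidor, {\em Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. 366 (2014), 1857--1877.

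\bibitem{B} M. Barr, {\em Exact categories}, in Lecture Notes in Math. 236, Springer-Verlag 1971, 1--120.

\bibitem{BU} W. Boney and S. Unger, {\em Large cardinal axioms from tameness in AECs}, arXiv:1509.01191.

\bibitem{C} S. Cox, {\em Vop\v enka's Principle, Maximum Deconstructibility, and singly-generated torsion classes}, arXiv:2412.19380.

\bibitem{EA} K. Eda and Y. Abe, {\em Compact cardinals and abelian groups}, Tsukuba J. Math. 11 (1987), 353--360.

\bibitem{GU} P. Gabriel and F. Ulmer, {\em Lokal pr\"asentierbare Kategorien}, Lecture Notes in Math. 221, Springer-Verlag 1971.

\bibitem{H} M. Hu\v sek, {\em $G_\mu$-covers, strongly compact cardinals and factorization of maps from products in Unif and Top}, Topology Appl. (2023).

\bibitem{HR} M. Hu\v sek and J. Rosick\'y, {\em Factorization and local presentability in topological and uniform spaces}, Topology Appl. (2019), doi:10.1016/j.topol.2019.02.033.

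\bibitem{I} J. R. Isbell, {\em Adequate subcategories}, Illinois J. Math. 4 (1960), 541--552.

\bibitem{L} F. W. Lawvere, {\em Functorial Semantics of Algebraic Theories}, Ph.D. thesis, Columbia University 1963.

\bibitem{MR} J. Marqu\`es and L. Reggio, {\em Poset-enriched pretoposes and compact ordered spaces}, arXiv:2508.09944.

\bibitem{PV} M. C. Pedicchio and E. M. Vitale, {\em On the abstract characterization of quasi-varieties}, Algebra Universalis 43 (2000), 269--278.

\bibitem{PR} L. Positselski and J. Rosick\'y, {\em Nearly locally presentable categories}, Theory Appl. Categ. 33 (2018), 253--264; arXiv:1710.10476.

\bibitem{P} A. J. Prze\'zdziecki, {\em An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. 257 (2014), 527--545; arXiv:1104.5689.

\end{thebibliography}
\end{document}
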